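\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\trho{\widetilde\rho}

\title{Asymptotic neutrality of Hartree--Fock excited states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a solution of the Hartree--Fock equations for $N$ electrons and a nucleus of charge $Z\ge 1$ satisfies $N\le Z+C\sqrt Z$ whenever its orbital energies are non-positive, and in particular whenever its Morse index is finite. Neither minimality nor symmetry is assumed. Asymptotic neutrality was previously known for minimizers, while Lieb's argument gives $N<2Z+1$ in the present generality. The bound extends to molecules, and it holds for all solutions of the reduced Hartree--Fock equations. It also covers spherical nuclei of any size, and for these the order $\sqrt Z$ is optimal.
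\end{abstract}

\section{Introduction}

We consider $N$ electrons in the field of $M$ nuclei, which have charges $Z_1,\dots,Z_M\ge 1$ and sit at distinct points $R_1,\dots,R_M\in\R^3$. The main example is the atom, $M=1$. We write
\[
Z=\sum_{k=1}^M Z_k,\qquad V_0(x)=\sum_{k=1}^M\frac{Z_k}{|x-R_k|},\qquad d(x)=\min_k|x-R_k|.
\]
The attraction felt by the electrons may be any measurable function $V$ with $0\le V\le V_0$. Point nuclei correspond to $V=V_0$, and spherically symmetric extended nuclei are included by Newton's theorem.

In Hartree--Fock theory the Hamiltonian
\[
\sum_{i=1}^N\big(-\Delta_i-V(x_i)\big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}
\]
is evaluated on Slater determinants of orthonormal orbitals $u_1,\dots,u_N\in H^1(\R^3;\C^2)$. Put
\[
\rho(x)=\sum_{i=1}^N|u_i(x)|^2,\qquad \gamma(x,y)=\sum_{i=1}^Nu_i(x)u_i(y)^*,
\]
and let $U_f=f*|x|^{-1}$ denote the Coulomb potential of a function or measure $f$. After a unitary change of orbitals, the critical points of the energy are the solutions of the {\it Hartree--Fock equations}
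\begin{equation}\label{eq:HF}
(-\Delta-V+U_\rho)u_i(x)-\int_{\R^3}\frac{\gamma(x,y)u_i(y)}{|x-y|}\,dy=\eps_iu_i(x),\qquad 1\le i\le N.
\end{equation}
The real numbers $\eps_i$ are called the orbital energies.

For point nuclei and $N<Z+1$, a minimizer was found by Lieb and Simon (1977) \cite{LS77}. There are many other solutions. Lions (1987) \cite{Lio87} constructed infinitely many when $N\le Z$, and Lewin (2018) \cite{Le18} constructed infinitely many below the first ionization threshold when $N<Z+1$. We ask how large $N$ can be if (\ref{eq:HF}) has a solution, minimizing or not.

For ground states this is the {\it ionization problem}, about which much is known. Solovej proved that atomic minimizers satisfy $N\le Z+C$, first without the exchange term (1991) \cite{So91} and then in the full Hartree--Fock theory (2003) \cite{So03}. In Schr\"odinger theory, the asymptotic neutrality $N\le Z+o(Z)$ is due to Lieb, Sigal, Simon and Thirring (1988) \cite{LSST88}. The error was reduced to $O(Z^{5/7})$ in \cite{FS90,SSS90}, and a recent preprint \cite{OA26} obtains $N\le Z+CM$ under strict binding. These works all rely on comparing the state with competitors, which is not possible for a general critical point.

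Much less is known without minimality. Lieb's proof (1984) \cite{Li84} of $N<2Z+M$ multiplies the equation by a weight, equal to $|x|$ for an atom, and it applies to any solution of (\ref{eq:HF}) with $\eps_i\le0$. For Schr\"odinger ground states of atoms, the weight $|x|^2$ of Nam (2012) \cite{Na12} lowers the leading factor from $2$ to $1.22$, and higher powers lower it to $1.1185$ \cite{HPS25}. Whether an argument of this type can reach the factor $1$ is asked in \cite[Section 5]{Na22}. For arbitrary eigenfunctions of the atomic Schr\"odinger operator, Lenzmann and Lewin (2013) \cite{LL13} proved that $N<4Z+1$, and the factor is again expected to be $1$ \cite[Conjecture 7]{Na22}. To our knowledge, asymptotic neutrality of excited states has been open in Hartree--Fock theory as well. Our main result establishes it there, with a rate.

\begin{theorem}[Excess charge of Hartree--Fock solutions]\label{thm:main}
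There is a universal constant $C$ such that every solution of (\ref{eq:HF}) with $\eps_1,\dots,\eps_N\le0$ satisfies
\[
N\le Z+CM\sqrt Z.
\]
\end{theorem}

\begin{remark}
The sign condition holds at every critical point of finite Morse index (see \cite{Lio87,Le18}). Indeed, replace $u_i$ by $u_i\cos t+\varphi\sin t$, where $\varphi$ is normalized and orthogonal to all the orbitals. The energy then changes by at most $\langle\varphi,(-\Delta+U_\rho-\eps_i)\varphi\rangle\sin^2t$. If $\eps_i>0$, this form is negative on a space of infinite dimension. The constant in Theorem \ref{thm:main} does not depend on the index. When the exchange term is omitted, no sign condition is needed (Theorem \ref{thm:rHF}).
\end{remark}

\begin{remark}
For $M=1$ the order $\sqrt Z$ cannot be improved under our hypotheses, since it is attained by a hollow spherical nucleus (Theorem \ref{thm:hollow}). We do not determine the optimal order for a point nucleus. Nor do we treat Hartree--Fock solutions with a positive orbital energy, or embedded eigenvalues of the many-body operator.
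\end{remark}

\begin{remark}
The exclusion principle is essential, because bosonic atoms are not asymptotically neutral \cite{BL83}. It enters mainly through the Lieb--Thirring inequality in the proof of Proposition \ref{pro:Phi}.
\end{remark}

The proof of Theorem \ref{thm:main} has two parts, both of which concern the mean-field potential
\[
\Phi=V_0-U_\rho .
\]
The first part bounds the excess charge in terms of the electrons that have tunnelled into the region where $\Phi$ is distinctly negative. Here and below, $C$ and $c$ denote positive universal constants, unless we say otherwise.

\begin{lemma}\label{le:main}
Under the assumptions of Theorem \ref{thm:main}, for every $q\ge8$,
\[
N\le Z+4Mq+C\,\frac{Z+Mq}{q^2}\left(\frac Nq+\int_{\{\Phi<-2q/d\}}\frac{\rho(x)}{d(x)}\,dx\right).
\]
\end{lemma}

To prove it we test the equations against a quadratic weight and keep the resulting kinetic error, a technique used in \cite{Na12}. Our weight depends on the solution: as in Agmon's decay estimates \cite{Ag82}, it measures the distance to the classically allowed region. The link with the excess charge comes from potential theory, which was brought to the ionization problem in \cite{LSST88}. Nothing is known about the shape of the allowed region, and we overcome this with the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF84}.

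The second part shows that the integral in Lemma \ref{le:main} only involves points far from the nuclei.

\begin{proposition}\label{pro:Phi}
There is a universal constant $C_0>0$ such that, under the assumptions of Theorem \ref{thm:main},
\[
\Phi(x)\ge-C_0\qquad\text{for all }x\in\R^3 .
\]
\end{proposition}

\begin{remark}
The constant $C_0$ is independent of $N$ and of the number, charges and positions of the nuclei. The proof makes no comparison with Thomas--Fermi theory, which need not describe an excited state.
\end{remark}

Section 2 contains the proof of Lemma \ref{le:main} and the deduction of Theorem \ref{thm:main}. Section 3 deals with the reduced model and with hollow nuclei. Proposition \ref{pro:Phi} is proved in Section 4, and two elementary facts from potential theory are proved in the Appendix.

\section{Proof of Theorem \ref{thm:main}: the square root bound}

\subsection{The local energy inequality}

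By Hardy's inequality, all the potential terms in (\ref{eq:HF}) belong to $L^2$, so $u_i\in H^2$. Hence $\rho$ is bounded and continuous. The potential $U_\rho$ is bounded, has a bounded continuous gradient and vanishes at infinity.

We multiply (\ref{eq:HF}) by $u_i(x)^*$, take the real part and sum over $i$. Since $\eps_i\le0$ and $V\le V_0$, we get, almost everywhere,
\begin{equation}\label{eq:local}
\sum_{i=1}^N|\nabla u_i|^2-\frac12\Delta\rho\le\Phi\rho+X,\qquad X(x):=\int\frac{|\gamma(x,y)|^2}{|x-y|}\,dy .
\end{equation}
Here $|\gamma(x,y)|$ is the Hilbert--Schmidt norm of a $2\times2$ matrix. The equations will be used only through (\ref{eq:local}). Integrating it against $\chi^2$, where $\chi$ is real, bounded and Lipschitz, gives
\begin{equation}\label{eq:weighted}
\sum_{i=1}^N\int|\nabla(\chi u_i)|^2\le\int|\nabla\chi|^2\rho+\int\chi^2(\Phi\rho+X).
\end{equation}

The exchange term is handled with the relations
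\[
|\gamma(x,y)|^2\le\rho(x)\rho(y),\qquad\int|\gamma(x,y)|^2\,dy=\rho(x).
\]
They have two consequences. First, for every $s>0$,
\begin{equation}\label{eq:X}
X(x)\le\rho(x)\left(\frac1s+\int_{B(x,s)}\frac{\rho(y)}{|x-y|}\,dy\right).
\end{equation}
Second, for any kernel with $0\le k(x,y)\le|x-y|^{-1}$,
\begin{align}
\rho(x)U_\rho(x)-X(x)&\ge\int k(x,y)\big(\rho(x)\rho(y)-|\gamma(x,y)|^2\big)\,dy\nonumber\\
&\ge\rho(x)\left(\int k(x,y)\rho(y)\,dy-\sup_yk(x,y)\right).\label{eq:kernel}
\end{align}

\subsection{Proof of Lemma \ref{le:main}}

We may suppose that $N>Z+4Mq$. We begin by smearing the electrons. Fix a smooth radial probability density $\eta$ supported in $\{1/2\le|x|\le1\}$. For $y$ different from the nuclei, let
\[
\ell(y)=\frac{4d(y)}q\le\frac{d(y)}2,\qquad\eta_y(x)=\ell(y)^{-3}\,\eta\Big(\frac{x-y}{\ell(y)}\Big),
\]
and put $\trho(x)=\int\eta_y(x)\rho(y)\,dy$. This density has mass $N$ and is smooth away from the nuclei. By Newton's theorem, the kernel $k(x,y)=U_{\eta_y}(x)$ satisfies
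\[
0\le k(x,y)\le\min\left\{\frac1{|x-y|},\frac q{2d(y)}\right\}\le\frac q{d(x)} .
\]
The last inequality holds because either $d(y)\ge d(x)/2$ or $|x-y|\ge d(x)/2$. Note also that $U_{\trho}\le U_\rho$.

Define
\[
W(x)=\sum_{k=1}^M\frac1{|x-R_k|}\ge\frac1{d(x)},\qquad g=\frac{U_{\trho}-V_0}{W}.
\]
Then (\ref{eq:kernel}) gives
\begin{equation}\label{eq:smeared}
\Phi\rho+X\le(q-g)W\rho .
\end{equation}
The function $g$ is smooth away from the nuclei, and it is continuous on $\R^3$ if we set $g(R_k)=-Z_k$. By Fatou's lemma,
\[
\liminf_{|x|\to\infty}g(x)\ge\frac{N-Z}M>4q .
\]
Therefore the set $A=\{g\le2q\}$ is compact and contains a neighborhood of each nucleus. It plays the role of the allowed region. Let
\[
a(x)=\operatorname{dist}(x,A)\le d(x).
\]

We apply (\ref{eq:weighted}) with $\chi^2=\min\{a^2/d,L\}$. This function vanishes on $A$, and $|\nabla\chi|^2\le9/(4d)$ on $A^c$. By (\ref{eq:smeared}), we have $\Phi\rho+X\le-q\rho/d$ on $A^c$. Moreover $\Phi\le-gW<-2q/d$ there. Dropping the left side of (\ref{eq:weighted}) and letting $L\to\infty$, we obtain
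\begin{equation}\label{eq:tunnel}
\int\frac{a^2}{d^2}\,\rho\le\frac9{4q}\int_{\{\Phi<-2q/d\}}\frac\rho d .
\end{equation}

Next we express the excess charge as an integral over $A^c$. By Sard's theorem, $g$ has a regular value $t\in(3q,4q)$. The set $D=\{g<t\}$ is bounded and open, has smooth boundary, and contains $A$. Put
\[
Z'=Z+Mt,\qquad\Psi=V_0+tW-U_{\trho}=(t-g)W .
\]
Thus $\Psi=0$ on $\partial D$, and $\Psi\ge q/d$ on $A$. Let $\omega$ be the equilibrium measure of $\overline D$, normalized so that $U_\omega=1$ on $\overline D$, and let $h=1-U_\omega$. Then $0\le h\le1$, and $h$ is Lipschitz, zero on $\overline D$ and harmonic outside $\overline D$. Since $\omega$ is carried by $\partial D$ and the nuclei lie in $D$,
\[
0=\int\Psi\,d\omega=Z'-\int(1-h)\trho .
\]
In other words,
\begin{equation}\label{eq:identity}
N-Z'=\int h\,\trho .
\end{equation}

To combine (\ref{eq:tunnel}) and (\ref{eq:identity}) we need to know that $h$ is small near $A$. We have no quantitative control on the smoothness of $\partial D$, but the following estimate requires none.

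\begin{lemma}\label{le:two-phase}
Let $v_1,v_2\ge0$ be Lipschitz functions on $B=B(y,R)\subset\R^3$ with $v_1v_2=0$. Assume that each is harmonic on the set where it is positive. Then, for all $x\in B$,
\[
v_1(y)v_2(x)\le C\,\frac{|x-y|^2}{R^2}\,\sup_Bv_1\,\sup_Bv_2 .
\]
\end{lemma}

Let $H$ be the harmonic function in $D$ with boundary values $V_0+tW$. Define $G=V_0+tW-H$ in $D$ and $G=0$ elsewhere. Then $0\le G\le Z'/d$. Away from the nuclei, $G$ is locally Lipschitz and is harmonic where it is positive. The difference $G-\Psi=U_{\trho}-H$ is superharmonic in $D$ and vanishes on $\partial D$. Hence
\[
G\ge\Psi\ge q/d\qquad\text{on }A .
\]

Suppose that $0<a(x)\le d(x)/4$, and let $y$ be a point of $A$ nearest to $x$. Then $d(y)\ge3d(x)/4$, so $x\in B(y,d(y)/2)$. Lemma \ref{le:two-phase}, applied to $G$ and $h$ in this ball, yields
\[
\frac q{d(y)}\,h(x)\le G(y)h(x)\le C\,\frac{a(x)^2}{d(y)^2}\,\frac{Z'}{d(y)} .
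\]
Consequently
\begin{equation}\label{eq:h}
h(x)\le C\,\frac{Z'}q\,\frac{a(x)^2}{d(x)^2}.
\end{equation}
This bound is trivial on $A$. It also holds when $a(x)>d(x)/4$, because $h\le1\le Z'/q$.

Finally, if $x$ lies in the support of $\eta_y$, then $a(x)\le a(y)+4d(y)/q$ and $d(x)\ge d(y)/2$. From (\ref{eq:identity}) and (\ref{eq:h}) we therefore get
\[
N-Z'\le C\,\frac{Z'}q\int\left(\frac{a^2}{d^2}+\frac1{q^2}\right)\rho .
\]
Inserting (\ref{eq:tunnel}) and $Z'\le Z+4Mq$ proves Lemma \ref{le:main}.

It remains to justify Lemma \ref{le:two-phase}. The argument is a standard use of the Alt--Caffarelli--Friedman formula. That formula was applied to Green functions of disjoint domains in \cite{KPT09,AMTV}.

\begin{proof}[Proof of Lemma \ref{le:two-phase}]
We may assume that $r:=|x-y|\le R/8$ and that $v_1(y)v_2(x)>0$. Both functions are subharmonic. The sets $\{v_1>0\}$ and $\{v_2>0\}$ are open and disjoint, so the segment from $x$ to $y$ contains a point $z$ with $v_1(z)=v_2(z)=0$. For $0<s\le R/2$ let
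\[
I_j(s)=\int_{B(z,s)}\frac{|\nabla v_j(\xi)|^2}{|\xi-z|}\,d\xi .
\]
The monotonicity formula (\cite{ACF84}; see also \cite[Chapter 12]{CS05}) states that $s^{-4}I_1(s)I_2(s)$ is non-decreasing. It holds for any two continuous non-negative subharmonic functions that vanish at $z$ and have zero product.

The measure $\Delta v_j$ is carried by $\{v_j=0\}$, so $\Delta(v_j^2)=2|\nabla v_j|^2$. By Green's formula, the mean of $v_j^2$ over $\partial B(z,s)$ is
\[
m_j(s)=\frac1{2\pi}\int_{B(z,s)}\left(\frac1{|\xi-z|}-\frac1s\right)|\nabla v_j(\xi)|^2\,d\xi .
\]
In particular $I_j(s/2)\le4\pi m_j(s)\le2I_j(s)$. Since $v_j^2$ is subharmonic, the Poisson formula gives $v_j^2\le Cm_j(2r)$ on $\overline{B(z,r)}$. Therefore
\begin{align*}
v_1(y)^2v_2(x)^2&\le CI_1(2r)I_2(2r)\le C\,\frac{r^4}{R^4}\,I_1(R/4)I_2(R/4)\\
&\le C\,\frac{r^4}{R^4}\,m_1(R/2)m_2(R/2).
\end{align*}
As $m_j(R/2)\le\sup_Bv_j^2$, the lemma follows.
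\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We now use Proposition \ref{pro:Phi}, whose proof relies only on Section 2.1. It shows that $d>2q/C_0$ on the set $\{\Phi<-2q/d\}$. Lemma \ref{le:main} thus becomes
\[
N\le Z+4Mq+\theta N,\qquad\theta=C_1\,\frac{Z+Mq}{q^3},
\]
with a universal constant $C_1$. Choose $q=\lambda\sqrt Z$ with $\lambda=\max\{8,2\sqrt{C_1}\}$. Since $Z\ge M\ge1$,
\[
\theta\le\frac{C_1}{\lambda^2}\left(\frac1{\sqrt Z}+\frac MZ\right)\le\frac12\min\left\{1,\frac M{\sqrt Z}\right\}.
\]
The inequality $(1-\theta)(N-Z)\le4Mq+\theta Z$ then gives $N-Z\le(8\lambda+1)M\sqrt Z$. \qed

\section{Some extensions and complements}

\subsection{Reduced Hartree--Fock theory}

In this subsection the nuclei are points and the exchange term is omitted. The orthonormal orbitals $u_1,\dots,u_N\in H^1(\R^3;\C^2)$ now solve
\begin{equation}\label{eq:rHF}
(-\Delta-\Phi)u_i=\eps_iu_i,\qquad\Phi=V_0-U_\rho .
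\end{equation}
The mean-field operator is local, and this allows us to remove the sign condition.

\begin{theorem}[Excess charge of reduced Hartree--Fock solutions]\label{thm:rHF}
Every solution of (\ref{eq:rHF}), with arbitrary $\eps_1,\dots,\eps_N\in\R$, satisfies $N\le Z+CM\sqrt Z$, where $C$ is universal.
\end{theorem}

\begin{proof}
Assume that $N>Z$. It is enough to show that all $\eps_i\le0$. Indeed, (\ref{eq:local}) then holds even without the non-negative term $X$, and the proof of Theorem \ref{thm:main} applies unchanged. In the rest of this proof the constants may depend on the solution.

We use the Kato--Agmon--Simon theorem \cite[Theorem XIII.58]{RS78}. For a potential which is locally bounded apart from finitely many Coulomb singularities, it says that $-\Delta-\Phi$ has no positive eigenvalue if $\Phi(x)\to0$ and $x\cdot\nabla\Phi(x)\to0$ as $|x|\to\infty$. The second condition requires some decay of $\rho$. We obtain this from a virial identity with a weight of cubic scaling, as in \cite{LL13}.

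Let $F$ be a smooth convex function with $F=0$ on $[0,1]$, $F''>0$ on $[2,4]$ and $F''=0$ on $[5,\infty)$. Put $f(x)=R^3F(|x|/R)$, where $R\ge R_*:=1+2\max_k|R_k|$. Testing (\ref{eq:rHF}) against $2\nabla f\cdot\nabla u_i+(\Delta f)u_i$ and summing gives
\[
4\sum_i\int\nabla^2f(\nabla\overline{u_i},\nabla u_i)=\int\big(\Delta^2f-2\nabla f\cdot\nabla V_0+2\nabla f\cdot\nabla U_\rho\big)\rho .
\]
By symmetrization and the convexity of $f$,
\[
2\int\rho\,\nabla f\cdot\nabla U_\rho=-\iint\frac{(\nabla f(x)-\nabla f(y))\cdot(x-y)}{|x-y|^3}\,\rho(x)\rho(y)\,dx\,dy\le0 .
\]
We have $\nabla^2f\ge cR$ for $2R\le|x|\le4R$. The function $|\Delta^2f|+|\nabla f||\nabla V_0|$ vanishes for $|x|<R$ and is at most $CR^2/|x|^2$ elsewhere. Hence
\[
R\sum_i\int_{2R\le|x|\le4R}|\nabla u_i|^2\le C\int_{|x|\ge R}\frac{R^2}{|x|^2}\,\rho .
\]
Summing over $R=2^jR_*$, $j\ge0$, shows that $\int|x||\nabla u_i|^2<\infty$ for all $i$.

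Let $\zeta=\min\{|x|,L\}$. If $\eps_i>0$, we test (\ref{eq:rHF}) against $\zeta u_i$ and find
\[
\int\zeta(\eps_i+\Phi)|u_i|^2\le\int|x||\nabla u_i|^2+\|\nabla u_i\|_{L^2}.
\]
Here $\eps_i+\Phi\ge\eps_i/2$ outside a ball. If $\eps_i\le0$, we test against $\zeta^2u_i$ and find $-\int\zeta^2\Phi|u_i|^2\le1$. Here $-\Phi\ge c/|x|$ outside a ball, by Fatou's lemma and $N>Z$. In both cases we can let $L\to\infty$, and we conclude that $\int|x|\rho<\infty$.

For large $|x|$, interior elliptic estimates now give $\rho(x)\le C\int_{B(x,1)}\rho=o(|x|^{-1})$. Thus
\[
|\nabla U_\rho(x)|\le4\pi\sup_{B(x,1)}\rho+\int_{|y|\ge|x|/2}\rho+\frac{4N}{|x|^2}=o(|x|^{-1}).
\]
So $x\cdot\nabla\Phi\to0$, and no $\eps_i$ is positive.
\end{proof}

\subsection{Hollow nuclei}

We return to the equations (\ref{eq:HF}), with $M=1$ and $R_1=0$. If the charge $Z$ is spread uniformly over a sphere of radius $R$, the attraction is
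\[
V(x)=\frac Z{\max\{|x|,R\}}\le\frac Z{|x|}.
\]
Theorem \ref{thm:main} gives $N\le Z+C\sqrt Z$ uniformly in $R$. This is sharp up to the value of the constant.

\begin{theorem}[Optimality of the square root]\label{thm:hollow}
Let $Z\ge1$, and let $N$ be a positive integer with $N\le Z+\sqrt Z/146$. If $R$ is large enough, then (\ref{eq:HF}) has a solution with $\eps_1,\dots,\eps_N<0$.
\end{theorem}

The reason is that unit charges on a sphere always leave a place where their potential is well below its mean. The order of this effect is known from the work of Wagner \cite{Wa90}. A short proof of the version we need is given in the Appendix.

\begin{lemma}\label{le:sphere}
For any points $x_1,\dots,x_m$ on the unit sphere $S^2$,
\[
\min_{y\in S^2}\sum_{i=1}^m\frac1{|y-x_i|}\le m-\frac{\sqrt m}{146}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hollow}]
Let $J_R(n)$ be the infimum of the Hartree--Fock energy of $n$ electrons, and let
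\[
e(n)=\inf_{x_1,\dots,x_n\in\R^3}\left\{\sum_{i<j}\frac1{|x_i-x_j|}-\sum_i\frac Z{\max\{|x_i|,1\}}\right\},
\]
with $J_R(0)=e(0)=0$. Dropping the kinetic energy gives $RJ_R(n)\ge e(n)$. Conversely, given distinct points $x_i$, we can use orbitals supported in the balls $B(Rx_i,R^{3/4})$ with kinetic energy $O(R^{-3/2})$. It follows that $RJ_R(n)\to e(n)$ as $R\to\infty$.

As a function of one point, the classical energy is superharmonic inside and outside $S^2$. By the minimum principle, we can move the points one at a time to $S^2$ or to infinity without raising it. Hence
\[
e(n)=\min_{0\le m\le n}\big(T(m)-Zm\big),
\]
where $T(m)$ is the least Coulomb energy of $m$ unit charges on $S^2$. By Lemma \ref{le:sphere},
\[
T(m+1)-T(m)\le m-\frac{\sqrt m}{146}<Z\qquad\text{for }0\le m\le N-1 .
\]
Therefore $e(N)<e(N-1)$, and so $J_R(N)<J_R(N-1)$ for large $R$.

By the theorem of Friesecke \cite{Fr03} and Lewin \cite{Le11}, this strict inequality implies that $J_R(N)$ is attained. The minimizer solves (\ref{eq:HF}). Removing the orbital $u_i$ leaves a determinant of energy $J_R(N)-\eps_i$. Thus $\eps_i\le J_R(N)-J_R(N-1)<0$.
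\end{proof}

\section{Proof of Proposition \ref{pro:Phi}: Analysis of $\Phi$}

The function $\Phi$ is bounded below, equals $+\infty$ at the nuclei and tends to $0$ at infinity. Set
\[
\kappa=-\inf\Phi\in[0,\infty),\qquad w=\Phi+\kappa\ge\Phi_+ .
\]
We bound $\kappa$ in three steps. The first two show that the density cannot be large where $w$ is small, and the third is an application of the maximum principle.

For a ball $B$ we write $[f]_{p,B}=(|B|^{-1}\int_B|f|^p)^{1/p}$. If $B$ has radius $r$ and $f\ge0$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sup_{\R^3}U_{f1_B}\le Cr^2[f]_{5/3,B}.
\end{equation}
We also need the classical weak Harnack inequality, whose proof is recalled in the Appendix.

\begin{lemma}\label{le:harnack}
If $v\ge0$ is superharmonic in $B(x,3r)$, then $[v]_{5/2,B(x,2r)}\le Cv(x)$.
\end{lemma}

\begin{step}\label{st:1}
For every $x\in\R^3$ and $0<r\le1$,
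\[
[\rho]_{5/3,B(x,r)}\le C\left([\Phi_+]_{5/2,B(x,2r)}+r^2[\rho]_{5/3,B(x,3r)}+r^{-2}\right)^{3/2}.
\]
\end{step}

\begin{proof}
Write $B_s=B(x,s)$. By (\ref{eq:X}) and (\ref{eq:holder}), we have $\Phi\rho+X\le P\rho$ in $B_{2r}$, where
\[
P=\Phi_++r^{-1}+Cr^2[\rho]_{5/3,B_{3r}} .
\]
For $r\le s<t\le2r$, take $0\le\chi\le1$ with $\chi=1$ on $B_s$, $\chi=0$ outside $B_t$ and $|\nabla\chi|\le(t-s)^{-1}$. Since $0\le\chi\gamma\chi\le1$ as an operator, the Lieb--Thirring inequality \cite{LT75,LS10} gives
\[
\sum_i\int|\nabla(\chi u_i)|^2\ge c\int(\chi^2\rho)^{5/3}.
\]
Combining this with (\ref{eq:weighted}) and Young's inequality, we get
\begin{align*}
\int_{B_s}\rho^{5/3}&\le C\int_{B_t}\big(P+(t-s)^{-2}\big)\rho\\
&\le2^{-6}\int_{B_t}\rho^{5/3}+C\int_{B_{2r}}P^{5/2}+\frac{Cr^3}{(t-s)^5}.
\end{align*}
We iterate along the radii $(2-2^{-j})r$, $j\ge0$. Since $\sum_j2^{-6j}2^{5j}<\infty$, the result is
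\[
\int_{B_r}\rho^{5/3}\le C\int_{B_{2r}}P^{5/2}+Cr^{-2}.
\]
Dividing by $|B_r|$ and using $r^{-1}\le r^{-2}$ proves the claim.
\end{proof}

\begin{step}\label{st:2}
There is a universal $r_0\in(0,1]$ such that, for all $0<r\le r_0$ and $x\in\R^3$,
\begin{equation}\label{eq:induction}
w(x)\le r^{-3}\quad\Longrightarrow\quad[\rho]_{5/3,B(x,r)}\le r^{-19/4}.
\end{equation}
\end{step}

\begin{proof}
Since $\rho$ is bounded, (\ref{eq:induction}) holds for all $x$ when $r$ is small enough, depending on the solution. It therefore suffices to find universal constants $K\ge2$ and $r_0$ with the following property: if (\ref{eq:induction}) holds for all $x$ at the scale $r$, and $R:=Kr\le r_0$, then it holds for all $x$ at the scale $R$. We shall choose $K$ first and $r_0$ afterwards. The constants $C$ below depend on neither. Note that
\begin{equation}\label{eq:small}
CR^2r^{-19/4}=CK^{19/4}R^{1/4}R^{-3}\le R^{-3}
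\end{equation}
once $r_0$ is small in terms of $K$.

Let $w(x)\le R^{-3}$, and write $B_s=B(x,s)$ and $S=\{w\le r^{-3}\}$. The set $S\cap B_{6R}$ is covered by at most $CK^3$ balls of radius $r$ with centers in $S$. By hypothesis, then, $[\rho1_S]_{5/3,B_{6R}}\le Cr^{-19/4}$. By (\ref{eq:holder}) and (\ref{eq:small}), the potential of $\rho_1=\rho1_{S\cap B_{6R}}$ is at most $R^{-3}$.

Away from the nuclei we have $\Delta w=4\pi\rho$, and near them $\min\{w,r^{-3}\}$ is constant. Kato's inequality thus gives $\Delta\min\{w,r^{-3}\}\le4\pi\rho1_S$. Hence
\[
v=\min\{w,r^{-3}\}+U_{\rho_1}
\]
is non-negative and superharmonic in $B_{6R}$, with $v(x)\le2R^{-3}$. Since $v\ge r^{-3}$ outside $S$, Lemma \ref{le:harnack} implies
\[
|B_{4R}\setminus S|\le CR^3\left(\frac{R^{-3}}{r^{-3}}\right)^{5/2}=CK^{-9/2}r^3 .
\]
We fix $K$ so large that the right side is less than the volume of a ball of radius $r/2$.

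It follows that every ball of radius $r/2$ centered in $B_{3R}$ meets $S$. Such a ball is therefore contained in a ball of radius $r$ centered in $S$. We cover $B_{3R}$ by $CK^3$ of them and use the hypothesis again, which gives
\[
[\rho]_{5/3,B_{3R}}\le Cr^{-19/4}.
\]
By (\ref{eq:holder}) and (\ref{eq:small}), both $R^2[\rho]_{5/3,B_{3R}}$ and the potential of $\rho_2=\rho1_{B_{3R}}$ are at most $R^{-3}$. The function $w+U_{\rho_2}$ is non-negative and superharmonic in $B_{3R}$, so Lemma \ref{le:harnack} yields $[w]_{5/2,B_{2R}}\le CR^{-3}$. Step \ref{st:1} now gives
\[
[\rho]_{5/3,B_R}\le CR^{-9/2}\le R^{-19/4},
\]
provided that $r_0$ is small enough. This is (\ref{eq:induction}) at the scale $R$.
\end{proof}

The last step uses a subharmonic combination of the potential and the density. Benguria and Lieb \cite{BL85} used a device of this kind in Thomas--Fermi--von Weizs\"acker theory.

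\begin{step}\label{st:3}
The number $\kappa$ is bounded by a universal constant.
\end{step}

\begin{proof}
Suppose that $\kappa$ is large, and put $r=\kappa^{-1/3}$ and $s=\kappa^{-1/2}$. We may assume that $2s\le r\le r_0$. Consider a point $x$ with $\Phi(x)\le0$. Then $w(x)\le r^{-3}$, so Step \ref{st:2} and (\ref{eq:holder}) give
\begin{equation}\label{eq:step3}
[\rho]_{5/3,B(x,r)}\le\kappa^{19/12},\qquad U_{\rho1_{B(x,r)}}\le C\kappa^{11/12}.
\end{equation}
By (\ref{eq:X}), it follows that
\begin{equation}\label{eq:Xsmall}
X\le\big(\kappa^{1/2}+C\kappa^{11/12}\big)\rho\le\frac\kappa4\,\rho\qquad\text{in }B(x,s).
\end{equation}

We first turn (\ref{eq:step3}) into a pointwise bound. By (\ref{eq:local}) and (\ref{eq:Xsmall}), we have $-\Delta\rho\le2w\rho$ in $B(x,s)$. Lemma \ref{le:harnack}, applied to $w+U_{\rho1_{B(x,r)}}$, shows that $s^2[w]_{5/2,B(x,s)}\le C$. We now use the local boundedness theorem for subsolutions \cite[Theorem 4.1]{HL11}: if $f\ge0$ is an $H^1$ function with $-\Delta f\le Pf$ in $B(x,s)$, then $\sup_{B(x,s/2)}f\le C'[f]_{5/3,B(x,s)}$, where $C'$ depends only on an upper bound for $s^2[P]_{5/2,B(x,s)}$. Consequently
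\begin{equation}\label{eq:pointwise}
\rho(x)\le C\Big(\frac rs\Big)^{9/5}[\rho]_{5/3,B(x,r)}\le C\kappa^{113/60}\qquad\text{whenever }\Phi(x)\le0 .
\end{equation}

Now let $\Omega=\{\Phi<-\kappa/2\}$. This is a non-empty bounded open set, and its closure contains no nucleus. In $\Omega$, (\ref{eq:local}) and (\ref{eq:Xsmall}) give $\Delta\rho\ge\kappa\rho/2$. Since $\Delta\Phi=4\pi\rho$ there, the function
\[
-\Phi+\frac{8\pi}\kappa\,\rho
\]
is subharmonic in $\Omega$. It is continuous on $\overline\Omega$, and its supremum over $\Omega$ is at least $\kappa$. The maximum principle and (\ref{eq:pointwise}) yield
\[
\kappa\le\frac\kappa2+\frac{8\pi}\kappa\max_{\partial\Omega}\rho\le\frac\kappa2+C\kappa^{53/60}.
\]
Hence $\kappa\le C$, and Proposition \ref{pro:Phi} is proved.
\end{proof}

\section*{Appendix: Technical lemmas}

\begin{proof}[Proof of Lemma \ref{le:sphere}]
Let $P(y)=\sum_i|y-x_i|^{-1}$ and $p=\min_{S^2}P$. By the minimum principle, $f=P-p$ is a non-negative harmonic function in the unit ball, and $f(0)=m-p$. Let $t=1/(12\sqrt m)$ and $y=(1-t)\xi$ with $\xi\in S^2$. The gradient estimate for non-negative harmonic functions gives $|\nabla f(y)|\le3f(y)/t$. Hence
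\begin{equation}\label{eq:poisson}
\sum_{i=1}^m\frac{1-|y|^2}{|y-x_i|^3}=P(y)+2y\cdot\nabla P(y)\ge p-\frac{6f(y)}t .
\end{equation}
We integrate this over the set $E$ of those $\xi$ with $|\xi-x_i|\ge m^{-1/2}$ for all $i$, using the normalized surface measure. A cap $\{|\xi-x_i|<s\}$ has measure $s^2/4$, so $E$ has measure at least $3/4$. Since $|y-x_i|^2\ge|\xi-x_i|^2/2$, the integral of the left side of (\ref{eq:poisson}) is at most
\[
2^{5/2}\,tm\int_{m^{-1/2}}^2s^{-3}\,\frac s2\,ds\le3tm^{3/2}=\frac m4 .
\]
By the mean value property, the integral of $f(y)$ over $E$ is at most $m-p$. Thus
\[
\frac34p\le\frac m4+72\sqrt m\,(m-p).
\]
Adding $\frac34(m-p)$ to both sides gives $m/2\le73\sqrt m\,(m-p)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:harnack}]
We may take $x=0$ and $r=1$. Let $\mathcal G$ be the Green function of $B(0,3)$. By the Riesz decomposition,
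\[
v=H+\int\mathcal G(\cdot,y)\,d\nu(y),
\]
where $H\ge0$ is harmonic and $\nu$ is a positive measure. On $B(0,2)$, Harnack's inequality gives $H\le CH(0)$, and also $\mathcal G(\cdot,y)\le C\mathcal G(0,y)$ if $|y|\ge5/2$. If $|y|<5/2$, then $\mathcal G(0,y)\ge c$, while $\|\mathcal G(\cdot,y)\|_{L^{5/2}(B(0,2))}\le C$ because $5/2<3$. Minkowski's inequality now gives $\|v\|_{L^{5/2}(B(0,2))}\le Cv(0)$.
\end{proof}

\end{document}
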